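\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\dist{\operatorname{dist}}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\HH{\mathcal H}

\title[The boundary of a $\mathbb C$-convex domain]
{The size of the boundary of a $\mathbb C$-convex domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We prove that the boundary of a bounded
$\C$-convex domain in $\C^n$, $n\ge2$, has Lebesgue measure zero. Its
dimension is at most $2n-\varepsilon$, where $\varepsilon>0$ is an
absolute constant. We also construct $\C$-convex domains, arbitrarily
close to the ball, whose boundary has Hausdorff dimension greater than
$2n-1$ near each of its points.
\end{abstract}

\maketitle

\section{Introduction}

A domain in $\C^n$ is $\C$-convex if every complex line cuts it in a
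simply connected domain or in the empty set (cf. \cite{APS,Hor}). This
is the complex counterpart of convexity. A convex domain has a locally
Lipschitz boundary. No such regularity holds for $\C$-convex domains in
$\C$, since these are just the simply connected domains, and a Jordan
curve may have positive area (see \cite{Osg}).

For $n\ge2$ much less is known. S.~V.~Znamenski\u{\i} \cite{Zna1} found
a $\C$-convex domain with non-rectifiable boundary. Fractal structures
in the wider class of linearly convex domains appear in \cite{Kri}. In
the other direction, sections and projections of $\C$-convex sets were
shown to be spirally connected in \cite{ZZ}, and questions of
Yu.~B.~Zelinski\u{\i} on their closures and interiors were treated in
\cite{Zna2}. Two basic questions about the size of the boundary remain.

(a) {\it Can the boundary of a bounded $\C$-convex domain in $\C^n$,
$n\ge2$, have positive Lebesgue measure, as it can for $n=1$?}

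(b) {\it Must this boundary have Hausdorff dimension $2n-1$, as it does
for a convex domain?}

The purpose of this note is to answer both questions in the negative.

We have not seen (a) and (b) stated in print in this form. We know of
no earlier upper bound for the dimension other than $2n$, and of no
earlier example with dimension above $2n-1$. The text of \cite{Zna1} was
not available to us, and we claim no priority for non-rectifiability
itself.

The answer to (a) rests on the connectedness of the set of supporting
hyperplanes in every pencil. This forces the one-dimensional sections of
the domain to be uniformly porous. The answer to (b) is a self-affine
construction which starts from the Siegel half-space.

\section{Background and results}

We use the following terms. A domain $D\subset\C^n$ is

\begin{itemize}
\item {\it linearly convex} if every point outside $D$ lies on a complex
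hyperplane that misses $D$;

\item {\it strongly linearly convex} if it is bounded and has a
$C^\infty$ defining function whose real Hessian is positive definite on
each complex tangent space of $\partial D$;

\item a {\it cylinder} if $D=\C^{n-1}\times\Omega$ in some complex affine
coordinates.
\end{itemize}

A bounded domain in $\C^n$, $n\ge2$, is not a cylinder. The {\it dual}
$D^\ast$ is the set of all hyperplanes of $\mathbb P^n\supset\C^n$ that
miss $D$. It is a compact subset of the dual projective space. We need
two known facts.

\vskip1mm
(F1) {\it If $D$ is a $\C$-convex domain, then $D$ is linearly convex,
and the intersection of $D^\ast$ with any projective line is connected
or empty} (see Theorem 2.3.9 in \cite{APS}).

(F2) {\it A strongly linearly convex domain in $\C^n$, $n\ge2$, is
$\C$-convex} (see Section 4.6 in \cite{Hor} or Section 2.5 in
\cite{APS}).
\vskip1mm

Our first result answers Question (a).

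\begin{theorem} There are absolute constants $c,\varepsilon>0$ such that
the following holds for every $\C$-convex domain $D\subset\C^n$ which is
not a cylinder.

{\rm (i)} Every disc of radius $r$ in a complex line contains a disc of
radius $cr$ which either lies in $D$ or is disjoint from $D$.

{\rm (ii)} For every bounded set $A\subset\C^n$ there is a constant $C$
such that
$$\operatorname{vol}\{x\in A:\dist(x,\partial D)<t\}\le Ct^\varepsilon,
\quad t>0.$$
In particular, $\partial D$ has measure zero. Its Hausdorff dimension,
and the upper Minkowski dimension of its bounded subsets, are at most
$2n-\varepsilon$.
\end{theorem}

Theorem 1 (ii) cannot be improved to the bound $2n-1$. Denote by $\HH^s$
the $s$-dimensional Hausdorff measure.

\begin{theorem} For every $n\ge2$ there is $\delta>0$ with the following
property. Let $D_0\subset\C^n$ be strongly linearly convex, and let $W$
be a bounded neighborhood of $\overline{D_0}$. Then there is a
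$\C$-convex domain $D$ such that $D_0\subset D\subset W$ and
$$\HH^{2n-1+\delta}(U\cap\partial D)>0$$
for every open set $U$ that meets $\partial D$. Moreover, $D$ is an
increasing union of strongly linearly convex domains.
\end{theorem}

Each theorem depends on one auxiliary statement. Let $D$ be a
$\C$-convex domain which is not a cylinder. Let $L$ be a complex line
that meets $D$ and is not contained in $D$. Identify $L\cup\{\infty\}$
with the Riemann sphere $\widehat\C$ by any M\"obius map. We call the
image of $D\cap L$ a {\it section}. Sections are simply connected
hyperbolic domains, and M\"obius images of sections are sections.

\begin{proposition} For every $T>1$ there is $r\in(0,1/T)$ such that
every section $\Omega$ with $0,\infty\notin\Omega$ has at least one of
the following properties:

{\rm (1)} any two points of $\Omega\cap\{|\zeta|>T\}$ can be joined by a
path in $\Omega\cap\{|\zeta|>r\}$;

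{\rm (2)} any two points of $\Omega\cap\{|\zeta|<1/T\}$ can be joined by
a path in $\Omega\cap\{|\zeta|<1/r\}$.
\end{proposition}

It will be essential that $T$ may be arbitrarily close to $1$.

For the second statement put $m=n-1$, and write points of $\C^n$ as
$(z,w)$, where $z\in\C^m$ and $w=u+iv$. We write
$a\cdot z=\sum a_kz_k$. Let $F$ be a smooth real function of $x=(z,u)$.
The complex tangent space of the graph $\{v=F\}$ over $x$ projects
bijectively onto the set of vectors $(Z,\omega_x(Z))$, $Z\in\C^m$, where
$$\omega_x(Z)=-\Re\frac{2F_z(x)\cdot Z}{F_u(x)+i}.$$
Call $F$ {\it admissible} if $d^2F(x)$ is positive definite on this
space for every $x$. This is the condition of strong linear convexity
for $\{v>F\}$. Call $x$ a {\it round point} of $F$ if
$F=\kappa|z|^2+l(z,u)$ near $x$, with $\kappa>0$ and $l$ real affine.

\begin{proposition} Let $F$ be admissible on a bounded open set
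$U\subset\C^m\times\R$, and let $\eta>0$. Then there is an admissible
function $\tilde F$ such that $\tilde F-F$ has compact support in $U$,
$\|\tilde F-F\|_{C^1}<\eta$, and the points of $U$ which are not round
for $\tilde F$ form a set of measure less than $\eta$.
\end{proposition}

\noindent{\bf Remarks.} (i) The hypotheses of Theorem 1 cannot be
dropped. Let $\Omega\subset\C$ be bounded by a Jordan curve of positive
area. Then $\C^{n-1}\times\Omega$ is $\C$-convex, and $\Omega^n$ is
bounded and linearly convex. Both have boundary of positive measure.
\vskip1mm

\noindent(ii) Let $d_n$ be the supremum of the Hausdorff dimensions of
the boundaries of bounded $\C$-convex domains in $\C^n$. Then $d_1=2$,
whereas
$$2n-1<d_n\le2n-\varepsilon,\quad n\ge2.$$
We do not determine $d_n$, and we do not compute $\varepsilon$ or
$\delta$.
\vskip1mm

\noindent(iii) A bounded $\C$-convex domain with $C^{1,\alpha}$ boundary,
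$\alpha>1/2$, is exhausted by relatively compact strongly linearly convex
domains (see \cite{Edi}, and \cite{Jac} for the $C^2$ case). By Theorem 2
it is therefore also exhausted by $\C$-convex domains whose boundary has
dimension at least $2n-1+\delta$ near every point.

\section{Proofs}

\noindent{\it Proof of Theorem 1 {\rm (i)}.} Suppose that no $c$ works.
After rescaling, we obtain sections $\Omega_j$ such that every disc of
radius $1/j$ in $\{|\zeta|<j\}$ meets $\partial\Omega_j$. Thus the
spherical distance to $\partial\Omega_j$ tends to $0$ uniformly on
$\widehat\C$. In particular, every point of $\widehat\C$ is a limit of
points of $\Omega_j$. Also, every M\"obius map $h$ is a limit of M\"obius
maps $h_j$ with $0,\infty\notin h_j(\Omega_j)$.

We pass to subsequences freely. All sequences $x_j\in\Omega_j$ below are
assumed to converge in $\widehat\C$, and the limit of $x_j$ is denoted by
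$x$. Say that a point $p$ {\it cuts} $(x_j,y_j)$ if, for every
neighborhood $U$ of $p$ and all large $j$, every path in $\Omega_j$ from
$x_j$ to $y_j$ meets $U$. Say that $p_j$ lies {\it between} $x_j$ and
$y_j$ if it equals one of them, or if the hyperbolic segments of
$\Omega_j$ from $p_j$ to $x_j$ and to $y_j$ form an angle of at least
$\pi/2$.

\vskip1mm
{\it Step 1. If $p_j$ lies between $x_j$ and $y_j$, then $p$ cuts
$(x_j,y_j)$.}

This is a standard separation property of Gehring--Hayman type
(cf. \cite{GH,Pom}). We include the length-area proof. Applying suitable
maps $h_j$, we may assume that $\Omega_j\subset\C$ and $p=0$. Then
$\rho_j:=\dist(p_j,\partial\Omega_j)\to0$. It suffices to show that every
path in $\Omega_j$ from $x_j$ to $y_j$ meets the disc
$\{|\zeta-p_j|\le256\rho_j\}$.

Let $f$ map the unit disc conformally onto $\Omega_j$, with $f(0)=p_j$,
and put $g=(f-p_j)/f'(0)$. By Koebe's theorems, $|f'(0)|\le4\rho_j$, and
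$|g|\le2$ on $\{|\zeta|\le1/2\}$. Assume that some path misses the above
disc. Its preimage lies in $\{|g|>64\}$ and meets all radii of a sector
of angle $\pi/2$. Put $S=\{2<|g|<64\}$. On each of these radii
$$\log^2 32\le\Big(\int_S|g'/g|\,ds\Big)^2\le\log2\int_S|g'/g|^2\,s\,ds.$$
Integrating over the sector and using the injectivity of $g$, we get
$\frac\pi2\log^232\le2\pi\log2\log32$. This is false.

\vskip1mm
{\it Step 2. Assume that $p\ne q$, that $p$ cuts $(x_j,q_j)$, and that
$q$ cuts $(p_j,y_j)$. If $h$ is a M\"obius map with $h(p)=0$ and
$h(q)=\infty$, then}
\begin{equation}\label{ord}
|h(x)|\le|h(y)|.
\end{equation}

Otherwise, after multiplying $h$ by a constant, we have $|h(x)|>T$ and
$|h(y)|<1/T$ for some $T>1$. Take $h_j\to h$ as above. For large $j$,
$$|h_j(x_j)|,\,|h_j(q_j)|>T,\qquad|h_j(p_j)|,\,|h_j(y_j)|<1/T.$$
Apply Proposition 3 to $h_j(\Omega_j)$. Either $x_j$ and $q_j$ are joined
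in $\Omega_j$ off $\{|h_j|\le r\}$, or $p_j$ and $y_j$ are joined in
$\Omega_j$ off $\{|h_j|\ge1/r\}$. For large $j$ both alternatives
contradict the assumptions.

We shall say that we apply (\ref{ord}) to $(x,p,q,y)$. By Step 1 this is
allowed whenever $p\ne q$, $p_j$ lies between $x_j$ and $q_j$, and $q_j$
lies between $p_j$ and $y_j$.

\vskip1mm
{\it Step 3. There are points $o_j,x_j^1,x_j^2,x_j^3\in\Omega_j$ such
that $o\ne x^1,x^2,x^3$ and the three hyperbolic segments $[o_j,x_j^k]$
form pairwise angles of at least $\pi/2$ at $o_j$.}

Take $x_j\to0$ and $y_j\to\infty$, and let $\gamma_j=[x_j,y_j]$. After
rotating $\Omega_j$, we may assume that $b_j:=1\in\gamma_j$. Put
$$u_1=9/10,\quad u_2=e^{i/3},\quad u_3=11/10.$$
Suppose that all three points are limits of points of $\gamma_j$. We may
assume that these points occur on $\gamma_j$ in an order independent of
$j$. If $u_k$ precedes $u_l$, then (\ref{ord}) for $(0,u_k,u_l,\infty)$
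gives $|u_k|\le|u_l|$. So the order is $u_1,u_2,u_3$. Now (\ref{ord}) for
$(u_1,u_2,u_3,\infty)$ gives $|u_1-u_2|\le|u_1-u_3|=1/5$, which is false.

Hence, along a subsequence, one of the three points stays at a positive
distance from $\gamma_j$. Call it $z$, and note that $|z-1|<1/2$. Choose
$z_j\in\Omega_j$ tending to $z$. Let $o_j$ be the point of $\gamma_j$
hyperbolically nearest to $z_j$. Then $o\ne z$, and $o_j$ lies between
$z_j$ and any point of $\gamma_j$. We check that $o\ne0,\infty$.

Suppose first that $b_j\in[x_j,o_j]$ for all $j$. If $o=0$, then
(\ref{ord}) for $(x,b,o,y)$ reads $\infty\le1$. If $o=\infty$, then
(\ref{ord}) for $(x,b,o,z)$ reads $1\le|z-1|$.

Suppose next that $b_j\in[o_j,y_j]$ for all $j$. If $o=0$, then
(\ref{ord}) for $(z,o,b,y)$ reads $|z|\le|z-1|$. If $o=\infty$, then
(\ref{ord}) for $(x,o,b,y)$ reads $1\le0$.

All four inequalities are false. So we may take $x_j,y_j,z_j$ as the
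points $x_j^k$.

\vskip1mm
{\it Step 4.} After a fixed M\"obius map we have $o=0$ and
$|x^k|\ge100$, $k=1,2,3$. Choose $p_j^k\in[o_j,x_j^k]$ with $|p_j^k|=1$.
Two of the limits, say $p^1$ and $p^2$, subtend an angle of at most
$2\pi/3$ at the origin. Hence there is a point $w$ with
$$|w|=2,\qquad|w-p^1|,\,|w-p^2|\le\sqrt3.$$
Take $w_j\in\Omega_j$ tending to $w$.

By Step 1, the origin cuts $(p_j^1,p_j^2)$. Paths from $w_j$ to $p_j^1$
and to $p_j^2$ together join $p_j^1$ to $p_j^2$. Therefore, along a
subsequence, the origin cuts one of the pairs $(w_j,p_j^1)$,
$(w_j,p_j^2)$, say the first. Moreover, $p^1$ cuts $(o_j,x_j^1)$ by
Step 1. Applying (\ref{ord}) to $(w,o,p^1,x^1)$ with
$h(\zeta)=\zeta/(\zeta-p^1)$, we obtain
$$\frac2{\sqrt3}\le|h(w)|\le|h(x^1)|\le\frac{100}{99},$$
a contradiction.\qed

\

\noindent{\it Proof of Theorem 1 {\rm (ii)}.} Let $\Omega\subset\C$ be a
section. By (i) there is an absolute $N$ with the following property. If
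a square is divided into $N^2$ equal closed squares, then one of them
misses $\partial\Omega$. So the part of $\partial\Omega$ in a square of
side $s$ is covered by $(N^2-1)^k$ squares of side $sN^{-k}$, for every
$k$. Put $\varepsilon=2-\log(N^2-1)/\log N$. It follows that
\begin{equation}\label{area}
\operatorname{area}\{|w|<1:\dist(w,\partial\Omega)\le t\}\le
C_0t^\varepsilon,\quad0<t\le1,
\end{equation}
with an absolute constant $C_0$.

It is enough to prove the volume estimate near a given boundary point.
Choose affine coordinates $(z,w)\in\C^m\times\C$ in which this point is
the origin and
$$\{(z,1):|z|<3\}\subset D.$$
Put $\Omega_z=\{w:(z,w)\in D\}$. We claim that, for $|z|<1$, $|w|<1$ and
$t\le1/4$,
\begin{equation}\label{cmp}
\dist((z,w),\partial D)<t\ \Longrightarrow\
\dist(w,\partial\Omega_z)\le4t.
\end{equation}
The estimate then follows from (\ref{area}) and Fubini's theorem.

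Consider a hyperplane that misses $D$ and passes through a point
$(z',\zeta)$ with $|z'|<2$, $|\zeta|<2$. It contains no point $(z'',1)$
with $|z''-z'|<1$. Hence it is the graph of an affine function of $z$,
with slope of norm at most $|1-\zeta|\le3$.

Let $w\in\Omega_z$. Take a point of $\partial D$ at distance less than
$t$ from $(z,w)$, and a hyperplane through it that misses $D$. This
hyperplane meets the line $L=\{z\}\times\C$ within $4t$ of $(z,w)$. So
(\ref{cmp}) holds in this case.

Now let $w\notin\Omega_z$, and suppose that the disc
$\Delta=\{|\zeta-w|\le4t\}$ misses $\Omega_z$. There is a point
$(z+\tau_0e,w_0)\in D$ with $|e|=1$, $|\tau_0|<t$ and $|w_0-w|<t$. The set
$$X=\{(\tau,w')\in\C^2:(z+\tau e,w')\in D\}$$
is a $\C$-convex domain. Let $K$ consist of the pairs $(\zeta,a)$,
$\zeta\in\Delta$, for which the line $w'=\zeta+a\tau$ misses $X$. The
argument above shows that every line through $(0,\zeta)$ missing $X$ has
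this form, with $|a|\le3$. Thus $K$ is compact. By (F1), its fibres over
the points of $\Delta$ are non-empty and connected.

For $(\tau,w')\in X$, the function $\zeta+a\tau-w'$ has no zeros on $K$.
For $(\tau,w')=(0,1)$ it has a continuous logarithm on $K$, because
$1\notin\Delta$. Since $X$ is path connected, $\zeta+a\tau_0-w_0$ has a
continuous logarithm on $K$ as well.

Let $K'$ be the part of $K$ over $\partial\Delta$. On $K'$ we have
$$|(\zeta+a\tau_0-w_0)-(\zeta-w)|<4t=|\zeta-w|.$$
Hence $\zeta-w$ has a continuous logarithm on $K'$. This logarithm is
constant on the fibres, as they are connected. Since $K'$ is compact, it
descends to a continuous logarithm of $\zeta-w$ on $\partial\Delta$,
which is impossible. This proves (\ref{cmp}).\qed

\

\noindent{\it Proof of Theorem 2.} Identify $\C^m$ with $\R^{2m}$. Put
$X=(0,1)^{2m}$, $I=(0,1)$ and
$$Q=\{v>|z|^2\},\qquad V=\{z\in X,\ u\in I,\ \big|v-|z|^2\big|<1\}.$$
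Let $\mathcal G$ be the group of maps
$$g(z,w)=(z_0+rz,\ w_0+\beta\cdot z+\lambda w),\quad r>0,\ \lambda\ne0.$$
Write $\hat g(z)=z_0+rz$ and $\lambda_g=|\lambda|$. Such a map sends each
vertical line $\{z\}\times\C$ to a vertical line by a similarity with
ratio $\lambda_g$.

We need two families in $\mathcal G$. The maps
$$h^r_{y,t}(z,w)=\big(r(y+z),\ r^2(w+2i\bar y\cdot z+i|y|^2+t)\big),
\quad y\in\C^m,\ t\in\R,$$
multiply $v-|z|^2$ by $r^2$, so they preserve $Q$. If $ry$ stays bounded,
then $h^r_{y,t}(V)$ has diameter $O(r)$. Next, if $\kappa>0$ and
$l=\mu u+\Im(\beta\cdot z)+d$ with $\mu,d\in\R$, then
\begin{equation}\label{aff}
f(z,w)=\Big(z,\frac{\kappa w+\beta\cdot z+id}{1-i\mu}\Big)
\end{equation}
maps $Q$ onto $\{v>\kappa|z|^2+l\}$.

\vskip1mm
{\it Step 1. A domain $G\supset Q$ with longer vertical sections.}

Take a ball $U\Subset X\times I$ and a smooth function $\chi\ge0$ which
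is positive exactly on $U$. For small $s>0$ the function
$F_0=|z|^2-s\chi$ is admissible, $s\chi<1/4$, and
$$\int_{X\times I}\sqrt{1+(\partial F_0/\partial u)^2}>1.$$
All points outside $\overline U$ are round for $F_0$. Apply Proposition 4
on a slightly smaller concentric ball, with $\eta$ small. We get an
admissible function $F$, equal to $|z|^2$ outside $U$, such that
$|z|^2-1/2<F\le|z|^2$ and the integral of $\sqrt{1+F_u^2}$ over the round
points in $X\times I$ exceeds $1$. Put $G=\{v>F\}$. Then $Q\subset G$ and
$G\setminus Q\Subset V$.

\vskip1mm
{\it Step 2. There are $g_1,\dots,g_N\in\mathcal G$ with $r<1$ and
$|\lambda|<1$, a number $\gamma>0$, and a continuous function
$\psi\ge0$, $\psi\not\equiv0$, with compact support in $X$, such that}

{\rm (A)} {\it the sets $g_i(V)$ are pairwise disjoint and relatively
compact in $V$, and $G\cap g_i(V)=g_i(Q\cap V)$;}

{\rm (B)} {\it $\sum_i\lambda_{g_i}\psi(\hat g_i^{-1}(z))\ge
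(1+\gamma)\psi(z)$ for all $z\in\C^m$.}

By Step 1 we can choose finitely many disjoint closed cubes
$X_k\times I_k\subset X\times I$, with $F=\kappa_k|z|^2+l_k$ on the $k$-th
one, such that
$$\sum_ka_k\operatorname{vol}X_k>1,\quad\text{where }
a_k=|I_k|\sqrt{1+\mu_k^2},\quad\mu_k=\partial l_k/\partial u.$$
Choose continuous functions $0\le\psi_k\le1$, supported in the interior
of $X_k$, so that $\psi=\sum a_k\psi_k$ has integral greater than $1$.
The Riemann sums of $\psi$ converge uniformly with respect to
translations. Hence there are $\gamma>0$ and an integer $J$ with
\begin{equation}\label{sum}
J^{-2m}\sum_{y\in J^{-1}\Z^{2m}}\psi(\xi-y)\ge1+2\gamma,\quad\xi\in\C^m.
\end{equation}

Divide $I_k$ into $J^{2m}$ equal intervals $I_{k,s}$, labelled by the
vectors $s\in J^{-1}\{0,\dots,J-1\}^{2m}$. Let $f_k$ be the map
(\ref{aff}) for $\kappa_k$ and $l_k$. Fix a small $r>0$. The $g_i$ are
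defined to be all the maps
$$g=f_k\circ h^r_{y,t},\qquad y\in s+\Z^{2m},\ t\in\Z,$$
for which $g(\overline V)$ lies over the interior of
$X_k\times I_{k,s}$. There are finitely many of them.

For fixed $k$ and $s$, the sets $h^r_{y,t}(V)$ are pairwise disjoint.
Different pairs $(k,s)$ give sets lying over disjoint open boxes. Over
$X_k\times I_k$, the domain $G$ coincides with $f_k(Q)=g(Q)$. Finally,
$g(V)$ has diameter $O(r)$ and meets the graph of $F$. So (A) holds for
small $r$.

To check (B), let $\psi_k(z)>0$, and let $y\in s+\Z^{2m}$ be such that
$\hat g^{-1}(z)=z/r-y\in X$. For small $r$, the cube $\hat g(\overline X)$
lies in the interior of $X_k$. When $t$ increases by $1$, the coordinate
$u$ on $g(V)$ increases by $\lambda_g/\sqrt{1+\mu_k^2}$. Therefore the
sum of $\lambda_g$ over the retained values of $t$ is at least
$J^{-2m}a_k-O(r)$, uniformly in $z$ and $y$. By (\ref{sum}), for small
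$r$ the left-hand side of (B) is at least
$$\sum_{k:\,\psi_k(z)>0}(a_k-O(r))(1+2\gamma)\ge
(1+\gamma)\sum_{k:\,\psi_k(z)>0}a_k\ge(1+\gamma)\psi(z).$$

\vskip1mm
{\it Step 3. The limit set.}

For a word $\alpha=i_1\dots i_k$ put
$g_\alpha=g_{i_1}\circ\dots\circ g_{i_k}$ and
$\lambda_\alpha=\lambda_{g_\alpha}$. The linear parts of the $g_i$ are
triangular, with diagonal entries of modulus at most some $\theta<1$.
Hence $g_\alpha(V)$ has diameter $O(k\theta^k)$. The compact set
$$\Lambda=\bigcap_k\bigcup_{|\alpha|=k}g_\alpha(\overline V)$$
satisfies $\Lambda=\bigcup_ig_i(\Lambda)\subset V$. By (A),
$$g_i(V\setminus Q)=g_i(V)\setminus G\subset V\setminus Q.$$
So every $g_\alpha(V)$ meets the complement of the open set $Q$, and
therefore $\Lambda\subset V\setminus Q$.

Choose $\delta>0$ with $\lambda_{g_i}^\delta\ge1/(1+\gamma)$ for all $i$.
We show that
\begin{equation}\label{dim}
\HH^{2n-1+\delta}(\Lambda)>0.
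\end{equation}
The argument is a weighted form of Moran's \cite{Mor}, applied on each
vertical line.

Fix $z$ with $\psi(z)>0$, and put
$\nu(\alpha)=\lambda_\alpha^{1+\delta}\psi(\hat g_\alpha^{-1}(z))$. By
(B), $\sum_i\nu(\alpha i)\ge\nu(\alpha)$. Start with mass $\psi(z)$, and
split the mass of each word $\alpha$ among the words $\alpha i$ in
proportion to $\nu(\alpha i)$. This defines a measure on infinite words
which gives mass at most $\nu(\alpha)$ to those beginning with $\alpha$.
Its image in $\Lambda$ is a non-zero measure $\sigma$, carried by
$\Lambda_z=\Lambda\cap(\{z\}\times\C)$.

If $\nu(\alpha)>0$, then $g_\alpha(V)$ cuts $\{z\}\times\C$ in a rectangle
with sides $\lambda_\alpha$ and $2\lambda_\alpha$. Given $t\in(0,1)$,
consider the words $\alpha$ with $\nu(\alpha)>0$ and
$\lambda_\alpha\le t$ such that every proper initial segment has ratio
greater than $t$. Their rectangles are pairwise disjoint and have sides
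comparable to $t$. So a disc of radius $t$ meets a bounded number of
them, and its $\sigma$-measure is $O(t^{1+\delta})$. It follows that
$\HH^{1+\delta}(\Lambda_z)>0$.

This holds for an open set of points $z$. Now (\ref{dim}) follows from
the slicing inequality
$$\int^\ast\HH^{1+\delta}(\Lambda_z)\,dz\le C\,\HH^{2m+1+\delta}(\Lambda)$$
(see Theorem 7.7 in \cite{Mat}).

\vskip1mm
{\it Step 4. The domain.}

Let $D'$ be strongly linearly convex. Call a complex affine automorphism
$g$ of $\C^n$ a {\it cell} of $D'$ if $D'\cap g(V)=g(Q\cap V)$, and call
$g(V)$ its {\it range}. We use two operations, each of which enlarges
$D'$ to another strongly linearly convex domain.

The first one {\it refines} a cell $g$. Replace $D'$ by
$D'\cup g(G\cap V)$. By Step 1 this domain is strongly linearly convex,
and it differs from $D'$ only in a compact subset of $g(V)$. By (A), the
maps $g\circ g_i$ are cells of it.

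The second one {\it creates} a cell in a given ball $B$ centered on
$\partial D'$. In suitable affine coordinates, $D'=\{v>F'\}$ near the
center of $B$. Subtract from $F'$ a small non-negative bump function.
Then apply Proposition 4 on a small open set where the bump is bounded
below by a positive constant. We obtain a larger strongly linearly convex
domain which differs from $D'$ only in a compact subset of $B$, and whose
graphing function has a round point. Near that point the domain coincides
with $f(Q)$, where $f$ is as in (\ref{aff}). For small $r$ and suitable
$y,t$, the map $g=f\circ h^r_{y,t}$ is a cell with
$g(\overline V)\subset B$.

We now construct domains $D_k\Subset W$ and finite families
$\mathcal C_k$ of cells of $D_k$, with disjoint ranges relatively compact
in $W$. Put $\mathcal C_0=\emptyset$. Given $D_{k-1}$, refine all cells
of $\mathcal C_{k-1}$. Consider the boundary points of the resulting
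domain that are at distance at least $1/k$ from the ranges of all the
cells $g\circ g_i$, $g\in\mathcal C_{k-1}$. Choose a finite $1/k$-net
among them. Surround its points by disjoint balls of radius less than
$1/k$, relatively compact in $W$, and create a cell in each ball. This
gives $D_k$. The family $\mathcal C_k$ consists of the cells
$g\circ g_i$ and the created cells.

Every point of $\partial D_k$ is within $3/k$ of the range of a cell in
$\mathcal C_k$. The largest diameter of these ranges tends to $0$.
Indeed, all descendants of cells created at a stage $j\ge j_0$ have
ranges of diameter at most $2/j_0$, and only finitely many cells are
created before stage $j_0$.

Put $D=\bigcup D_k$. By (F2), the intersection of $D$ with a complex line
is empty or an increasing union of simply connected domains. So $D$ is
$\C$-convex, and $D_0\subset D\subset W$.

Let $g\in\mathcal C_k$ and $x\in g(\Lambda)$. For each $j\ge k$ there is
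$g'\in\mathcal C_j$ with $x\in g'(\Lambda)\subset g'(V\setminus Q)$.
Hence $x\notin D_j$. On the other hand, $g'(V)$ meets $D_j$, and its
diameter tends to $0$. Thus $g(\Lambda)\subset\partial D$.

Finally, every ball centered on $\partial D$ meets $\partial D_k$ for
large $k$. Hence every open set $U$ that meets $\partial D$ contains
$g(V)$ for some $k$ and some $g\in\mathcal C_k$. Then
$g(\Lambda)\subset U\cap\partial D$, and (\ref{dim}) completes the
proof.\qed

\

\noindent{\it Proof of Proposition 3.} Let $\Omega$ come from $D$ and
$L$, and put $E=\widehat\C\setminus\Omega$. By (F1), some hyperplane
$H_1$ missing $D$ passes through a point of $L\setminus D$. It does not
contain $L$. As $D$ is linearly convex and not a cylinder, there is a
hyperplane $H_2$ that misses $D$ and is not parallel to $H_1$. Choose a
two-dimensional complex affine plane $\Pi\supset L$ which $H_1$ and $H_2$
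cut in non-parallel lines.

Let $K\subset\mathbb P^2$ be the dual of the $\C$-convex domain
$D\cap\Pi\subset\Pi$. It contains $H_1\cap\Pi$, $H_2\cap\Pi$ and the line
at infinity. These three lines are not concurrent, so $K$ is not
contained in a line of the dual plane. Also $L\notin K$.

Let $\pi$ send a line other than $L$ to its point of intersection with
$L\cup\{\infty\}=\widehat\C$. By linear convexity, $\pi(K)=E$. Choose
homogeneous coordinates in the dual plane such that $L=[0:0:1]$ and
$\pi[x_0:x_1:x_2]=x_1/x_0$. Since $0,\infty\in E$, we may add a linear
combination of $x_0,x_1$ to $x_2$ and assume that
$$P_0=[1:0:0]\in K,\qquad P_\infty=[0:1:0]\in K.$$
Write $(\zeta,a)$ for $[1:\zeta:a]$.

Let $P,P'\in K$ have different projections. The line $PP'$ is then the
graph of an affine function $a(\zeta)$. By (F1), its intersection with
$K$ projects onto a continuum in $E$ that contains $\pi(P)$ and
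$\pi(P')$. For $0<s<\infty$ put
$$M(s)=\max\{|a|:(\zeta,a)\in K,\ |\zeta|=s\}.$$
We have $M(s)>0$. Indeed, take $P\in K$ off the line $x_2=0$. Use the
line $P_0P$ if $|\pi(P)|\ge s$, and the line $P_\infty P$ otherwise. The
chosen line contains a point of $K$ with $|\zeta|=s$, and $a\ne0$ there.

Choose $r\in(0,1/T)$ so small that
$$r+(1+r)\frac{1/T+r}{T-r}<\frac1T.$$
This is possible because $T>1$. We claim that
\begin{equation}\label{key}
\text{if (1) fails, then }\ TM(1/T)<M(T).
\end{equation}

Put $B=\{|\zeta|\le r\}$ and $\Delta=\{|\zeta|\le T\}$. Let $E_0$ be the
component of $E\cap\Delta$ that contains $0$. We use Janiszewski's
theorem (see Section 1.1 in \cite{Pom}): if two closed subsets of the
sphere have connected intersection and neither separates two given
points, then their union does not separate these points. If
$E\cap B\subset E_0$, then $E\cap(B\cup E_0)=E_0$ is connected. Neither
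$E$ nor $B\cup E_0$ separates two points of $\Omega\setminus\Delta$. So
$E\cup B$ does not separate them, and (1) holds.

Thus, if (1) fails, there is $P'=(\zeta',a')\in K$ with
$\zeta'\in B\setminus E_0$. Any continuum in $E$ which contains points of
two different components of $E\cap\Delta$ meets the circle $|\zeta|=T$.
Applying this to the line $P_0P'$, we get $T|a'/\zeta'|\le M(T)$. In
particular, $|a'|\le rM(T)$.

Now take $R=(\xi,b)\in K$ with $|\xi|=1/T$ and $|b|=M(1/T)$. At least one
of the points $P_0,P'$ projects into a component of $E\cap\Delta$ that
does not contain $\xi$. Call this point $P=(\zeta_\ast,a_\ast)$. Then
$|\zeta_\ast|\le r$ and $|a_\ast|\le rM(T)$. The line $PR$ contains a
point $(\zeta,a)\in K$ with $|\zeta|=T$. Hence
$$M(1/T)=\Big|a_\ast+(a-a_\ast)\frac{\xi-\zeta_\ast}{\zeta-\zeta_\ast}\Big|
\le M(T)\Big(r+(1+r)\frac{1/T+r}{T-r}\Big),$$
and (\ref{key}) follows.

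Interchanging $x_0$ and $x_1$ interchanges (1) and (2), and replaces
$M(s)$ by $sM(1/s)$. So, if (2) fails, then $M(T)<TM(1/T)$. Comparing
this with (\ref{key}), we see that (1) and (2) cannot both fail.\qed

\

\noindent{\it Proof of Proposition 4.} It suffices to obtain the measure
bound $C\eta$, with $C$ depending only on $U$. Fix $x_0\in U$. The
quadratic form
$$q(\xi)=\tfrac12d^2F(x_0)\big((\xi,\omega_{x_0}(\xi)),
(\xi,\omega_{x_0}(\xi))\big)$$
is positive definite on $\C^m=\R^{2m}$. Choose $\kappa>0$ such that
$q_1=q-\kappa|\xi|^2$ is still positive definite. Put
$B=(-1,1)^{2m}\times(-1,1)$.

We first modify $q$ on $B$. By Vitali's covering theorem, there are
finitely many disjoint ellipsoids $\{q_1(\xi-\xi_k)\le t_k\}$ in
$(-1,1)^{2m}$ which fill as large a proportion of this cube as we wish.
For small $\tau>0$, take a smooth convex function $\theta$ with
$\theta=0$ on $(-\infty,0]$ and $\theta'=1$ on $[\tau,\infty)$. Take also
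$\chi_0\in C_0^\infty(-1,1)$ with $0\le\chi_0\le1$ and $\chi_0=1$ on
$[-1+\tau,1-\tau]$. Set
$$\varphi(\xi,\sigma)=\chi_0(\sigma)\sum_k\theta(t_k-q_1(\xi-\xi_k)).$$
Then $\varphi\in C_0^\infty(B)$. Since $\theta''\ge0$ and
$0\le\theta'\le1$, the Hessian of $q+\varphi$ in $\xi$ is at least that
of $\kappa|\xi|^2$. On each set
$$\{q_1(\xi-\xi_k)<t_k-\tau,\ |\sigma|<1-\tau\}$$
we have $\varphi>0$, and $q+\varphi$ is the sum of $\kappa|\xi|^2$ and an
affine function. We arrange that these sets fill a proportion at least
$1-\eta$ of $B$. Fix $\chi\in C_0^\infty(B)$ equal to $1$ on the support
of $\varphi$.

For $x$ near $x_0$ and small $r>0$, define
$$A_{x,r}(\xi,\sigma)=x+\big(r\xi,\ r\omega_x(\xi)+r^{4/3}\sigma\big).$$
By Taylor's formula,
$$F\circ A_{x,r}=l+r^2(q+R),\qquad
\|R\|_{C^2(\overline B)}=O(|x-x_0|+r^{1/3}),$$
where $l$ is affine. Define $\tilde F$ on the box $A_{x,r}(B)$ by
$$\tilde F\circ A_{x,r}=l+r^2\big(q+\varphi+(1-\chi)R\big).$$
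Then $\tilde F-F$ has compact support in the box, and the round points of
$\tilde F$ fill a proportion at least $1-\eta$ of it.

The linear part of $A_{x,r}^{-1}$ has norm $O(r^{-4/3})$. Hence
$\|\tilde F-F\|_{C^1}=O(r^{2/3})$, and $d\tilde F-dF(x)=O(r^{2/3})$
throughout the box. So the form $\tilde\omega$ associated with $\tilde F$
at any point of the box differs from $\omega_x$ by $O(r^{2/3})$. In the
coordinates $(\xi,\sigma)$, the vector $(Z,\tilde\omega(Z))$ therefore
becomes
$$r^{-1}\big(Z,\ O(r^{1/3})|Z|\big).$$
The Hessian of $q+\varphi$ in $\xi$ is uniformly positive, and $R$ is
small in $C^2$. It follows that $\tilde F$ is admissible, provided that
$x$ lies in a small neighborhood of $x_0$ and $r$ is below a bound
depending only on $x_0$ and $\eta$.

It remains to pack such boxes. Choose finitely many disjoint closed cubes
in $U$, each contained in one of these neighborhoods, which cover $U$ up
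to measure $\eta$. In each cube, take those boxes $A_{x,r}(B)$ that lie
in the cube and whose centers $x=(z,u)$ satisfy
$$z\in2r\Z^{2m},\qquad u\in2(1+\eta)r^{4/3}\Z.$$
Boxes with different $z$ are disjoint. If two boxes with centers $(z,u)$
and $(z,u')$ meet, then
$$|u-u'|<2r^{4/3}+C'r|u-u'|,$$
because $x\mapsto\omega_x$ is Lipschitz on the cube. For small $r$ this
forces $u=u'$. So the boxes are pairwise disjoint. They have diameter
$O(r)$, and as $r\to0$ their total volume tends to $(1+\eta)^{-1}$ times
the volume of the cube. Modifying $F$ in all these boxes, with $r$ small,
gives the required function.\qed

\end{document}
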